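\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Rs}{R^\star}
\newcommand{\dif}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\title{Bilateral Trade: A Short Proof of the Regret Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesa-Bianchi, Cesari, Colomboni, Fusco, and Leonardi determined the minimax regret of fixed-price mechanisms over $T$ rounds of bilateral trade. We give a short proof of their entire characterization:
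\begin{itemize}
\item $\Theta(\sqrt T)$ with i.i.d.\ traders and full feedback.
\item $\Theta(T^{2/3})$ with two-bit feedback, when the two valuations are independent and have bounded densities.
\item $\Theta(T)$ with two-bit feedback, when either assumption is dropped.
\item $\Theta(T)$ against an adversary.
\end{itemize}
Both upper bounds follow from the reflection principle for the simple random walk. A single two-point inequality gives the $\sqrt T$, the $T^{2/3}$, and one of the linear lower bounds. We use no VC theory, no DKW inequality, and no reduction to partial monitoring.
\end{abstract}

\section{Introduction}

A seller values a good at $s\in[0,1]$ and a buyer values it at $b\in[0,1]$. If an intermediary posts the price $p$, they trade exactly when $s\le p\le b$, and the \emph{gain from trade} is
\[
\GFT(p,s,b):=(b-s)\,\I\{s\le p\le b\}.
\]
Cesa-Bianchi et al.~\cite{source} asked how well the intermediary can compete with the best fixed price when it faces a new pair of traders in each of $T$ rounds and knows nothing about them beforehand. The answer depends on what it observes and on how the valuations are generated.

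Their proof uses a bivariate uniform convergence theorem, an abstract theory of sequential games, and chains of up to seven reductions between such games. We replace these tools by three elementary lemmas, after which each bound takes a short computation.

\subsection{Overview of the Results}

We prove the following theorem of \cite{source}. The settings are defined in Section~\ref{s:protocol}.

\begin{main}
For any fixed density bound $M\ge24$, the minimax regret has the order shown in Table~\ref{t:main}.
\end{main}

\begin{table}[h]
\centering
\begin{tabular}{llllll}
\toprule
 & iid & iid+iv & iid+bd & iid+iv+bd & adv\\
\midrule
Full & $\sqrt T$ (Thm~\ref{th:fbp}) & $\sqrt T$ & $\sqrt T$ & $\sqrt T$ (Thm~\ref{th:sqrt}) & $T$ (Thm~\ref{th:adv})\\
Realistic & $T$ & $T$ (Thm~\ref{th:iv}) & $T$ (Thm~\ref{th:bd}) & $T^{2/3}$ (Thms~\ref{th:sb}, \ref{th:23}) & $T$\\
\bottomrule
\end{tabular}
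\caption{Minimax regret, up to constant factors.}
\label{t:main}
\end{table}

Theorems~\ref{th:fbp}--\ref{th:adv} imply the whole table, because regret never exceeds $T$, and the minimax regret can only grow when the class of environments is enlarged or the feedback is reduced.

Each theorem implies the displayed bound of the theorem with the same number in the September 2021 version of \cite{source}, for the same algorithms and all horizons. Three of those bounds improve:
\begin{itemize}
\item In Theorem~\ref{th:fbp}, the constant drops from about $10^6$ to $4$.
\item In Theorem~\ref{th:sb}, the discretization and estimation errors are smaller.
\item In Theorem~\ref{th:23}, the constant rises from $11/672$ to $1/60$, and $M\ge20$ suffices.
\end{itemize}

Two remarks on scope are needed. Theorem~2 of \cite{source} displays the bound $\Omega(\sqrt T)$ for $M\ge4$. It also mentions a constant $1/(8\sqrt{2\pi})$, which does not occur in the display and is argued with instances of joint density up to $8$. We prove the displayed bound for joint density at most $4$, with constant $1/144$, and do not claim the larger constant. The supplementary results of \cite{source} on two prices and on one-bit feedback lie outside the characterization and are not treated here.

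\subsection{Techniques}

\paragraph{Full feedback.}
As a function of the price, the gain from trade jumps up at $s$ and down by the same amount at $b$. It is therefore a difference of two monotone functions, each with one threshold. Uniform convergence becomes a one-dimensional question, which we settle by counting lattice paths.

\paragraph{Realistic feedback.}
The same count controls the exploration phase of the $T^{2/3}$ algorithm. The same decomposition shows that the expected gain rises where there are no buyers and falls where there are no sellers. We can thus locate the optimal prices of our hard instances without computing their reward curves.

\paragraph{Lower bound techniques.}
We split the regret of a price into a penalty for lying in the wrong half of $[0,1]$ and a loss within its own half. The second part pays for the information that the price reveals. Completing a square gives one inequality with three regimes: information is free ($\sqrt T$), costly ($T^{2/3}$), or absent ($T$). The other two linear bounds hide the best price at a random point.

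\subsection{Further Related Work}

The two algorithms, identity \eqref{e:prod}, and the instances of Theorems~\ref{th:bd} and~\ref{th:iv} come from \cite{source}, and the instances of Theorems~\ref{th:sqrt} and~\ref{th:23} are modifications of theirs. The proof of Theorem~\ref{th:iv} is essentially theirs as well. Azar, Fiat, and Fusco~\cite{aff} simplified the adversarial lower bound by randomizing it, and our proof of Theorem~\ref{th:adv} is a closed-form variant of their argument.

Later papers have revisited the stochastic lower bounds. Chen, Jin, Lu, and Zhang~\cite{cjlz} carry the $\sqrt T$ and $T^{2/3}$ instances of \cite{source} over to global budget balance. Direct two-instance arguments appear for fairness objectives in \cite{fair,quest}. The closest to ours is that of Bachoc, Cesari, and Colomboni~\cite{bcc}, whose objectives include half the gain from trade. They use a Kullback--Leibler argument to obtain $T^{2/3}/12800$ for $T\ge32$ and marginal densities at most $20$.

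Our tools are classical. Lemma~\ref{l:max} combines ghost-sample symmetrization with the path count of Gnedenko and Korolyuk~\cite{gk}. Lemma~\ref{l:two} is a form of Le Cam's two-point method, used as in \cite{acfs}, and charging information to regret goes back at least to Kleinberg and Leighton~\cite{kl}. What we add is the use of identity \eqref{e:diff}, the common inequality for the three regimes, and instances on which it is quickly checked.

Beyond elementary probability, we quote only Pinsker's inequality, the chain rule for relative entropy, and an $O(\sqrt{K\tau})$ algorithm for ordinary $K$-armed bandits. The last is also a black box in Theorem~3 of \cite{source}.

\section{The Learning Protocol}
\label{s:protocol}

In round $t$ the learner posts $P_t\in[0,1]$ to traders with valuations $(S_t,B_t)\in[0,1]^2$, and then observes $Z_t$. A strategy $\alpha$ computes $P_t$ measurably from $Z_1,\dots,Z_{t-1}$ and a random seed $\xi$ that is independent of the valuations. Its regret is
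\[
R_T(\alpha):=\sup_{p\in[0,1]}\E\Bigl[\sum_{t=1}^T\bigl(\GFT(p,S_t,B_t)-\GFT(P_t,S_t,B_t)\bigr)\Bigr].
\]
The minimax regret $\Rs_T$ is the infimum over strategies of the supremum of $R_T(\alpha)$ over a class of environments.

\subsection{Feedback}
Under \emph{full} feedback, $Z_t=(S_t,B_t)$. Under \emph{realistic} feedback, $Z_t=(\I\{S_t\le P_t\},\I\{P_t\le B_t\})$.

\subsection{Environment}
In the (adv) setting, the valuations are any deterministic sequence. In the (iid) setting, the pairs $(S_t,B_t)$ are independent copies of a pair $(S,B)$. Assumption (iv) adds that $S$ and $B$ are independent, and (bd) adds that $(S,B)$ has a joint density bounded by $M\ge1$.

In the (iid) setting we write $g(p):=\E[\GFT(p,S,B)]$. Since $P_t$ is independent of $(S_t,B_t)$,
\[
R_T(\alpha)=\sum_{t=1}^T\bigl(\sup g-\E[g(P_t)]\bigr).
\]

\section{Three Lemmas}

\subsection{The Decomposition Lemma}

Let $W:=(B-S)_+$, $h_B(p):=\E[(B-p)_+]$, and $h_S(p):=\E[(p-S)_+]$.

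\begin{lemma}[Decomposition]
\label{l:dec}
For all $p\in[0,1]$,
\begin{equation}
\label{e:diff}
\GFT(p,S,B)=W\,\I\{S\le p\}-W\,\I\{B<p\}.
\end{equation}
If $S$ and $B$ are independent, then
\begin{equation}
\label{e:prod}
g(p)=\P[S\le p]\,h_B(p)+\P[p\le B]\,h_S(p).
\end{equation}
\end{lemma}

\begin{proof}
If $S>B$, both sides of \eqref{e:diff} vanish. Otherwise $B<p$ implies $S\le p$, and \eqref{e:diff} follows. For \eqref{e:prod}, take expectations in $\GFT(p,S,B)=\I\{S\le p\}(B-p)_++\I\{p\le B\}(p-S)_+$.
\end{proof}

By \eqref{e:diff}, for $p<q$,
\begin{equation}
\label{e:incr}
g(q)-g(p)=\E\bigl[W\,\I\{p<S\le q\}\bigr]-\E\bigl[W\,\I\{p\le B<q\}\bigr].
\end{equation}
We read off three consequences.
\begin{itemize}
\item[(a)] The function $g$ is nondecreasing on a closed interval with no buyer mass, and nonincreasing on one with no seller mass.
\item[(b)] Under (bd), $g$ is $M$-Lipschitz, since both terms in \eqref{e:incr} lie in $[0,M(q-p)]$.
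\item[(c)] If $S$ and $B$ are independent with densities $f_S$ and $f_B$, then $g(q)-g(p)=\int_p^q(f_Sh_B-f_Bh_S)$.
\end{itemize}

\subsection{The Reflection Lemma}

\begin{lemma}[Reflection]
\label{l:max}
Let $(V_i,X_i)_{i\le n}$ be i.i.d.\ in $[0,1]\times\R$, and let
\[
D(x):=\frac1n\sum_{i=1}^nV_i\,\I\{X_i\le x\}-\E\bigl[V_1\,\I\{X_1\le x\}\bigr].
\]
Then $\E[\sup_{x\in\R}D(x)]$ and $\E[\sup_{x\in\R}(-D(x))]$ are at most $1/\sqrt n$. The same holds with $<$ in place of $\le$ in the indicators.
\end{lemma}

Both suprema are nonnegative, as $D(-\infty)=0$, and measurable, as they can be taken over rational $x$.

\begin{proof}
Let $X_i^u$ equal $X_i$ if $V_i>u$, and $+\infty$ otherwise. Then $V_i\I\{X_i\le x\}=\int_0^1\I\{X_i^u\le x\}\dif u$. Moving the supremum inside the integral, we may assume that $V_i\equiv1$ and $X_i\in\R\cup\{+\infty\}$.

Take $2n$ i.i.d.\ copies $X_1,\dots,X_{2n}$. Independently, draw $\sigma$ uniformly among the vectors in $\{\pm1\}^{2n}$ with sum zero. Given $\sigma$, the two sign classes are independent samples of size $n$. Averaging over one of them, Jensen's inequality gives
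\[
n\,\E\Bigl[\sup_x\bigl(\pm D(x)\bigr)\Bigr]\le\E\Bigl[\sup_x\sum_{i=1}^{2n}\sigma_i\,\I\{X_i\le x\}\Bigr].
\]
Sort the $X_i$, breaking ties by index. In this order the signs are still uniform, and each sum on the right, with $\le$ or with $<$, is a partial sum of them. So the supremum is at most the maximum of a uniformly random $\pm1$ path of length $2n$ from $0$ to $0$.

Reflecting after the first visit to level $k\ge1$ shows that $\binom{2n}{n+k}$ of these $\binom{2n}{n}$ paths reach $k$. The expected maximum is therefore
\[
\binom{2n}{n}^{-1}\sum_{k=1}^n\binom{2n}{n+k}\le\frac{4^n}{2}\binom{2n}{n}^{-1}\le\sqrt n.
\]
The last step holds because $\sqrt n\,4^{-n}\binom{2n}{n}$ increases with $n$ and equals $1/2$ at $n=1$.
\end{proof}

\subsection{The Two-Point Lemma}

Split the prices into the halves $[0,\frac12]$ and $(\frac12,1]$. The \emph{tilt} of a distribution of $(S,B)$ is the supremum of $g$ on the left half minus its supremum on the right half. The \emph{slack} $\ell(p)\ge0$ is the supremum of $g$ on the half containing $p$, minus $g(p)$.

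For two distributions $\cD^+$ and $\cD^-$, superscripts indicate which one is used. Let $\KL(p)$ be the relative entropy of the feedback to price $p$ under $\cD^-$ with respect to the same feedback under $\cD^+$.

\begin{lemma}[Two points]
\label{l:two}
Let $\cD^\pm$ have tilts $\pm\delta$ with $\delta>0$. Suppose that $\kappa,\lambda\ge0$ satisfy $\KL(p)\le\kappa+\lambda\,\ell^-(p)$ for all $p$. Then, for every strategy,
\[
\max\{R_T^+,R_T^-\}\ge\frac{\delta T}{2}\Bigl(1-\sqrt{\frac{\kappa T}{2}}-\frac{\lambda\delta T}{8}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\P^\pm$ be the two laws of $(\xi,Z_1,\dots,Z_T)$, which determines the prices. Let $d:=\sup_A|\P^+[A]-\P^-[A]|$ and $\Lambda:=\E^-[\sum_{t\le T}\ell^-(P_t)]$.

A price $p$ costs at least $\delta\,\I\{p>\frac12\}$ under $\cD^+$, and exactly $\delta\,\I\{p\le\frac12\}+\ell^-(p)$ under $\cD^-$. Since $\P^+[P_t>\frac12]+\P^-[P_t\le\frac12]\ge1-d$,
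\begin{equation}
\label{e:sum}
R_T^++R_T^-\ge\delta T(1-d)+\Lambda.
\end{equation}
The seed has the same law in both cases, and given the seed and the past, $Z_t$ is distributed as the feedback to price $P_t$. Pinsker's inequality and the chain rule \cite[Chapters 14--15]{ls} thus give
\[
2d^2\le\KL(\P^-\,\|\,\P^+)=\E^-\Bigl[\sum_{t=1}^T\KL(P_t)\Bigr]\le\kappa T+\lambda\Lambda.
\]
Hence, by the AM--GM inequality,
\[
\delta Td\le\delta T\sqrt{\kappa T/2}+\delta T\sqrt{\lambda\Lambda/2}\le\delta T\sqrt{\kappa T/2}+\lambda\delta^2T^2/8+\Lambda.
\]
Substitute this into \eqref{e:sum}. The term $\Lambda$ cancels, and the claim follows.
\end{proof}

\section{Full Feedback in the Stochastic (iid) Setting}

\subsection{Follow the Best Price}

\begin{algo}[FBP \cite{source}]
Post $P_1=\frac12$. After round $t$, choose $P_{t+1}$ measurably among the maximizers of the step function $\widehat g_t(p):=\frac1t\sum_{i\le t}\GFT(p,S_i,B_i)$.
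\end{algo}

\begin{theorem}
\label{th:fbp}
With full feedback and (iid), $R_T(\mathrm{FBP})\le\frac12+4\sqrt{T-1}$ for all $T\ge1$.
\end{theorem}

\begin{proof}
The first round costs at most $\frac12$, because an interval $[s,b]$ that misses $\frac12$ has length at most $\frac12$. For $t\ge1$ and any $p$, we have $g(p)=\E[\widehat g_t(p)]\le\E[\widehat g_t(P_{t+1})]$. Therefore
\[
\sup g-\E[g(P_{t+1})]\le\E\bigl[\sup(\widehat g_t-g)\bigr]\le2/\sqrt t,
\]
by Lemma~\ref{l:max} applied to each of the two terms of \eqref{e:diff}. Finally, $\sum_{t<T}t^{-1/2}\le2\sqrt{T-1}$.
\end{proof}

\subsection{\texorpdfstring{$\sqrt T$}{sqrt(T)} Lower Bound (iv+bd)}

\begin{theorem}
\label{th:sqrt}
With full feedback, (iid), (iv), and (bd) with $M\ge4$, we have $\Rs_T\ge\sqrt T/144$ for all $T\ge1$.
\end{theorem}

\begin{proof}
Let $\e:=1/(2\sqrt T)\le\frac12$. Under $\cD^\pm$, the valuations are independent and uniform within each quarter of $[0,1]$, with the following masses:
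\[
\begin{array}{c|cccc}
 & [0,\frac14] & [\frac14,\frac12] & [\frac12,\frac34] & [\frac34,1]\\[2pt]
\hline
S & (1\pm\e)/3 & 0 & (1\mp\e)/3 & 1/3\\
B & 1/3 & 1/3 & 0 & 1/3
\end{array}
\]
The joint density is at most $\frac{16}{9}(1+\e)<4$.

By (a), $g$ falls on the second quarter and rises on the third. By (c), it rises on the first, where $f_Sh_B\ge\frac23\cdot\frac14$ and $f_Bh_S\le\frac43\cdot\frac1{16}$. It falls on the fourth, where $f_S=f_B$ and $h_B\le\frac1{24}<\frac1{12}\le h_S$. So the tilt is $g(\frac14)-g(\frac34)$.

The only pairs that trade at exactly one of these two prices have $(S,B)$ in the first and second quarters, or in the third and fourth. Both kinds have mean gain $\frac14$. The tilt is therefore $\frac14\cdot\frac13\cdot(\pm\frac{2\e}3)=\pm\e/18$. For every $p$,
\[
\KL(p)=\frac{2\e}{3}\ln\frac{1+\e}{1-\e}\le\frac{2\e}{3}\cdot\frac{2\e}{1-\e^2}\le2\e^2.
\]
Lemma~\ref{l:two} with $\delta=\e/18$, $\kappa=2\e^2$, and $\lambda=0$ gives $\Rs_T\ge\delta T/4=\sqrt T/144$.
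\end{proof}

\section{Realistic Feedback in the Stochastic (iid) Setting}

\subsection{Scouting Bandits}

In \eqref{e:prod}, the two probabilities can be sampled by posting $p$, while $h_B$ and $h_S$ can be estimated everywhere at once by posting uniform prices.

\begin{algo}[SB \cite{source}]
The inputs are integers $T_0,K\ge1$ and a $K$-armed bandit algorithm $\cA$.
\begin{enumerate}
\item In rounds $t\le T_0$, post independent uniform prices $U_t$, and set
\[
\widehat h_B(p):=\frac1{T_0}\sum_{t\le T_0}\I\{p\le U_t\le B_t\},\qquad
\widehat h_S(p):=\frac1{T_0}\sum_{t\le T_0}\I\{S_t\le U_t\le p\}.
\]
\item In later rounds, let $\cA$ choose $P_t$ in the grid $Q:=\{k/(K+1):1\le k\le K\}$, and give it the reward $\I\{S_t\le P_t\}\,\widehat h_B(P_t)+\I\{P_t\le B_t\}\,\widehat h_S(P_t)$.
\end{enumerate}
\end{algo}

Let $\cR_\tau(\cA)$ bound the expected regret of $\cA$ against the arm of highest mean, over $\tau$ rounds of any i.i.d.\ bandit problem with rewards in $[0,1]$. For all $K$ and $\tau$, the MOSS algorithm achieves $\cR_\tau\le C\sqrt{K\tau}$ with an absolute constant $C$ \cite{moss}.

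\begin{theorem}
\label{th:sb}
With realistic feedback, (iid), (iv), and (bd), for all $T\ge T_0$,
\[
R_T(\mathrm{SB})\le T_0+\Bigl(\frac{M}{K+1}+\frac{2}{\sqrt{T_0}}\Bigr)(T-T_0)+\cR_{T-T_0}(\cA).
\]
With MOSS and $T_0=\lceil T^{2/3}\rceil$, this is $O(MT^{2/3})$ for $K=\lceil T^{1/3}\rceil$, and $O(M^{1/3}T^{2/3})$ for $K=\lceil M^{2/3}T^{1/3}\rceil$.
\end{theorem}

\begin{proof}
Almost surely no $U_t$ lies in $Q$, and then all rewards lie in $[0,1]$. Given the first phase, $\cA$ faces an i.i.d.\ bandit problem with means
\[
\widehat g(p):=\P[S\le p]\,\widehat h_B(p)+\P[p\le B]\,\widehat h_S(p).
\]
The estimates $\widehat h_B$ and $\widehat h_S$ are unbiased, so $\E[\widehat g(p)]=g(p)$ by \eqref{e:prod}. Lemma~\ref{l:max}, applied to $(\I\{U_t\le B_t\},-U_t)$ and to $(\I\{S_t\le U_t\},U_t)$, gives $\E[\sup(\widehat g-g)]\le2/\sqrt{T_0}$.

Let $q$ maximize $g$ on $Q$, and let $\tau:=T-T_0$. Then
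\[
\tau g(q)=\tau\,\E[\widehat g(q)]\le\sum_{t>T_0}\E[\widehat g(P_t)]+\cR_\tau(\cA)\le\sum_{t>T_0}\E[g(P_t)]+\frac{2\tau}{\sqrt{T_0}}+\cR_\tau(\cA).
\]
To conclude, note that $\sup g-g(q)\le M/(K+1)$ by (b), and that the first phase costs at most $T_0$.
\end{proof}

\subsection{\texorpdfstring{$T^{2/3}$}{T\^{}(2/3)} Lower Bound (iv+bd)}

The next two theorems share one construction. Let $C_i:=[\frac i8,\frac{i+1}8]$. Draw $(i,j)\in\{0,2,4\}\times\{3,5,7\}$ with probability $\pi_{ij}$, and then draw $(S,B)$ uniformly from $C_i\times C_j$. The joint density is at most $64\max\pi_{ij}$.

By (a), $g$ rises on $[0,\frac38]$ and $[\frac12,\frac58]$, and falls on $[\frac38,\frac12]$ and $[\frac58,1]$. The price $\frac38$ serves the squares with $i\le2$, the price $\frac58$ serves those with $j\ge5$, and the mean gain on $C_i\times C_j$ is $(j-i)/8$. Hence the tilt is
\begin{equation}
\label{e:tilt}
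g\bigl(\tfrac38\bigr)-g\bigl(\tfrac58\bigr)=\frac{3\pi_{03}+\pi_{23}-\pi_{45}-3\pi_{47}}{8}.
\end{equation}

\begin{theorem}
\label{th:23}
With realistic feedback, (iid), (iv), and (bd) with $M\ge20$, we have $\Rs_T\ge T^{2/3}/60$ for all $T\ge1$.
\end{theorem}

\begin{proof}
Let $\e:=T^{-1/3}\le1$. Define $\cD^\pm$ by $\pi_{ij}=x_iy_j$, where
\[
(x_0,x_2,x_4)=\Bigl(\frac{1\pm\e}4,\frac{1\mp\e}4,\frac12\Bigr),\qquad(y_3,y_5,y_7)=\Bigl(\frac35,0,\frac25\Bigr).
\]
The valuations are independent, and the joint density is at most $64\cdot\frac12\cdot\frac35<20$. By \eqref{e:tilt}, the tilts are $\frac18\bigl(\frac35(1\pm\frac\e2)-\frac35\bigr)=\pm\delta$ with $\delta:=3\e/80$.

The buyer's bit is independent of the seller's and has the same law in both cases. So $\KL(p)$ is the relative entropy between Bernoulli laws with means $F^-$ and $F^+$, where $F^\pm:=\P^\pm[S\le p]$. It vanishes for $p=0$ and for $p\ge\frac38$.

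Fix $0<p<\frac38$, and put $F:=(F^++F^-)/2$ and $m:=\min\{F,\frac12-F\}\in(0,\frac14]$. On each of $C_0$, $C_1$, and $C_2$ we have $F^\pm=F\pm\e m$. In particular $m\le F^+\le\frac12$, and $\ln x\le x-1$ gives
\[
\KL(p)\le\frac{(F^+-F^-)^2}{F^+(1-F^+)}\le\frac{4\e^2m^2}{m(1-m)}\le\frac{16}{3}\,\e^2m.
\]
On the other hand, the price $p$ turns away the sellers in $(p,\frac38]$, whose mass under $\cD^-$ is $\frac12-F^-\ge m$. Since $B\ge\frac38$ and $\E[B]=\frac{51}{80}>\frac58$, equation \eqref{e:incr} and independence give
\[
\ell^-(p)=\E^-\bigl[(B-S)\,\I\{p<S\le\tfrac38\}\bigr]\ge m\bigl(\E[B]-\tfrac38\bigr)\ge m/4.
\]
Thus Lemma~\ref{l:two} applies with $\kappa=0$ and $\lambda=\frac{64}{3}\e^2$. As $\lambda\delta T/8=\frac1{10}$, it yields
\[
\Rs_T\ge\frac{3}{160}\cdot\frac{9}{10}\,T^{2/3}\ge\frac{T^{2/3}}{60}.\qedhere
\]
\end{proof}

\subsection{Linear Lower Bound (bd)}

\begin{theorem}
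\label{th:bd}
With realistic feedback, (iid), and (bd) with $M\ge64/3$, we have $\Rs_T\ge T/24$ for all $T\ge1$.
\end{theorem}

\begin{proof}
Take $\pi_{03}=\pi_{27}=\pi_{45}=\frac13$ for $\cD^+$, and $\pi_{05}=\pi_{23}=\pi_{47}=\frac13$ for $\cD^-$. By \eqref{e:tilt}, the tilts are $\pm\frac1{12}$.

In both cases $S\le B$, so at most one trader refuses. The feedback to price $p$ is then $(0,1)$ with probability $\P[S>p]$, $(1,0)$ with probability $\P[B<p]$, and $(1,1)$ otherwise. Its law depends only on the marginals, which $\cD^+$ and $\cD^-$ share. Apply Lemma~\ref{l:two} with $\kappa=\lambda=0$.
\end{proof}

\subsection{Linear Lower Bound (iv)}

\begin{theorem}
\label{th:iv}
With realistic feedback, (iid), and (iv), we have $\Rs_T\ge T/8$ for all $T\ge1$.
\end{theorem}

\begin{proof}
Fix a strategy and $\eta\in(0,\frac12)$. For $|x-\frac12|\le\eta$, let $S$ and $B$ be independent and uniform on $\{0,x\}$ and $\{x,1\}$, respectively. Then
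\[
4g(p)=1+x\,\I\{p\le x\}+(1-x)\,\I\{p\ge x\},
\]
so every price other than $x$ costs at least $(\frac12-\eta)/4$.

Draw $x$ uniformly from $[\frac12-\eta,\frac12+\eta]$, independently of the seed. There are finitely many feedback histories of length less than $T$. The price posted after any given one is a function of the seed alone, so it equals $x$ with probability zero. Hence the regret, averaged over $x$, is at least $(\frac12-\eta)T/4$. Let $\eta\to0$.
\end{proof}

\section{The Adversarial Setting: Linear Lower Bound}

\begin{theorem}
\label{th:adv}
With full feedback and (adv), we have $\Rs_T\ge T/4$ for all $T\ge1$.
\end{theorem}

\begin{proof}
Fix a strategy and $\eta\in(0,\frac12)$. Draw independent uniform signs $\sigma_1,\dots,\sigma_T$, independently of the seed. Put $\gamma:=\eta2^{-T}$ and $m_t:=\frac12+\eta\sum_{i\le t}\sigma_i2^{-i}$, and let
\[
[s_t,b_t]:=\begin{cases}[m_{t-1}+\gamma,\,1]&\text{if }\sigma_t=+1,\\ [0,\,m_{t-1}-\gamma]&\text{if }\sigma_t=-1.\end{cases}
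\]
We have $\sigma_t(m_T-m_{t-1})\ge\eta\bigl(2^{-t}-\sum_{t<i\le T}2^{-i}\bigr)=\gamma$. So the price $m_T$ trades in every round, and each trade gains at least $\frac12-\eta$.

Given the seed and $\sigma_1,\dots,\sigma_{t-1}$, the price $P_t$ is fixed, and the two possible intervals are disjoint and equally likely. The learner therefore misses each trade with probability at least $\frac12$. Its regret, averaged over the signs, is at least $(\frac12-\eta)T/2$, so the same bound holds for some deterministic sequence. Let $\eta\to0$.
\end{proof}

\section{Conclusions}

The regret characterization of \cite{source} follows from a monotone decomposition of the gain from trade, a path count, a two-point inequality, and two direct arguments that hide the best price. The proof of Lemma~\ref{l:two} uses nothing about trade, so the lemma may also shorten lower bounds for other pricing objectives. We have not tried to find the sharp constants.

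\end{document}
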